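# Effective dimension of open chains with localized modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The scaling function of the effective dimension is determined exactly for the linear measures spanned by the modes of any ergodic nearest-neighbour chain. It solves a variational problem involving only the density of states. When the modes at the edge of the active band are localized, it is exactly linear just above the dimension density. Its slope is the inverse of a capacity, up to a factor two, and the same capacity fixes the spacing of the entanglement spectrum. These results disprove the conjecture of Politi and Witt that the scaling function is independent of the basis.

---

A window of length $L$ in an extended chaotic system is driven by its surroundings, so the number of degrees of freedom seen in it grows as the resolution $\varepsilon$ is refined. Politi and Witt [1] studied this growth by replacing the invariant measure with a random superposition of a fraction $d$ of the modes of a chain. The effective dimension $D_e$ is then the number of principal widths $\lambda_i>\varepsilon$ of the measure projected on the window. For Fourier modes they found numerically that $\ln\lambda_i\simeq-LF(i/L)$, with $F(x)=\beta_1(x-d)+\beta_2(x-d)^2+\dots$ for $x>d$ and $\beta_1\approx0.6$. Up to a constant, this gives

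$$D_e\simeq dL-\frac{\ln\varepsilon}{\beta_1}-\frac{\beta_2}{\beta_1^3L}(\ln\varepsilon)^2,\tag{1}$$

which refines a purely logarithmic law proposed by Korzinov and Rabinovich [2] and was later taken up in Ref. [3]. They also conjectured that $F$ is unchanged when the modes are exponentially localized.

The Fourier case is well understood. Its correlation matrix is Slepian's prolate matrix [4], and sharp estimates are available for the continuous analogue [5]. Finski [6] obtained the limiting distribution of $L^{-1}\ln\lambda_i$ for general Toeplitz matrices, and Kryvonos and Saff [7] solved the associated energy problem for an arc. All these results use translation invariance. For disordered chains the same matrix is known as the truncated Fermi projection. The area laws proved for it [8] control a sum over its eigenvalues but do not give their decay rate, while exactly equidistant spectra are known for solvable chains such as the dimerized one [9]. To our knowledge, neither the existence of $F$ nor the value of $\beta_1$ has been established for a disordered chain. Here we obtain both, for every ergodic chain.

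We consider the modes of

$$(H\psi)(n)=a_n\psi(n+1)+a_{n-1}\psi(n-1)+b_n\psi(n),\qquad n\in\mathbb Z,\tag{2}$$

where $(a_n,b_n)$ is a bounded stationary ergodic real sequence and $a_n$ is bounded below by a positive constant. Periodic, quasiperiodic and random chains are included. Units are chosen so that $\ln a_n$ has zero mean. Let $\nu$ be the density of states, $\langle u\rangle=\int u\,d\nu$, and $\gamma(E)$ the spatial Lyapunov exponent, i.e. the inverse localization length.

The active modes have energies in $S=(-\infty,E_F]$, with $d=\nu(S)\in(0,1)$, and we put $\gamma_F=\gamma(E_F)$. Their variance $f(E)\ge0$ is bounded, vanishes outside $S$, and is bounded away from zero on $(-\infty,E_F-\eta]$ for every $\eta>0$. Writing $[A]_W$ for the principal submatrix of $A$ on $W$, the correlation matrix is $C_L=[f(H)]_{[1,L]}$. Its eigenvalues are $\lambda_1^2\ge\dots\ge\lambda_L^2$.

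The answer is expressed through

$$\mathcal Lu(E)=\int\ln|E-E'|\,[u(E)-u(E')]\,d\nu(E'),\qquad Q(u)=\langle u\,\mathcal Lu\rangle .\tag{3}$$

Set $\Phi(x)=0$ for $x\le d$ and, with all test functions bounded,

$$\Phi(x)=\tfrac14\inf\{Q(\rho):\ \rho\ge0,\ \langle\rho\rangle=1,\ \langle1_S\rho\rangle=x\},\qquad d\le x\le1,\tag{4}$$

$$\kappa=\sup\{2\langle1_Su\rangle-Q(u):\ \langle u\rangle=0\}\in(0,\infty].\tag{5}$$

We shall prove three statements.

**(A)** The function $\Phi$ is convex. For almost every realization, and every $x\in(0,1)$ at which $\Phi$ is differentiable,

$$-\lim_{L\to\infty}\frac{\ln\lambda_{\lceil xL\rceil}}L=F(x)=\Phi'(x).\tag{6}$$

The initial slope is $\beta_1=\lim_{x\downarrow d}F(x)/(x-d)=1/(2\kappa)$.

**(B)** If $\gamma_F>0$, then $\kappa<\infty$ and

$$F(x)=\frac{x-d}{2\kappa}\qquad\text{for }d\le x<d+\kappa\gamma_F .\tag{7}$$

Thus $\beta_2$ and all higher coefficients vanish.

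**(C)** Let $\gamma_F>0$ and $f=1_S$, and fix $s<\gamma_F/2$. As $\varepsilon\to0$, with any $L$ such that $\ln(1/\varepsilon)\le sL$,

$$D_e=\operatorname{Tr}C_L+[2\kappa+o(1)]\ln(1/\varepsilon)\tag{8}$$

in probability, and $\operatorname{Tr}C_L$ has mean $dL$. Moreover, write the eigenvalues in $(0,1)$ of the half-line matrix $[1_S(H)]_{(-\infty,0]}$ as $1/(1+e^{\xi_m})$, with $\xi_m$ increasing. Then almost surely $\xi_m/m\to2/\kappa$ as $m\to\pm\infty$.

The derivation uses the following standard facts [10]. Let $[-B,B]$ contain the spectra of $H$ and of its restrictions $H_I$ to intervals, and put $K=[-B-1,B+1]$. The measure $\nu$ has no atoms. The Thouless formula and the Combes–Thomas bound give, for some $c>0$,

$$\gamma(z)=\int\ln|z-E|\,d\nu(E)\ \ge\ c\min\{1,\operatorname{dist}(z,[-B,B])\}.\tag{9}$$

Finally, the following holds almost surely for all sequences of intervals $I\subset[-Ck,Ck]$ with $|I|/k\to\ell$. The eigenvalue counting measure of $H_I$, divided by $k$, tends to $\ell\nu$, and $\prod_Ia_n=e^{o(k)}$. We fix such a realization.

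Since $\gamma\ge0$, the integral $\int|\ln|E-E'||\,d\nu(E')$ is bounded on $K$. Hence $\mathcal L$ is bounded in the supremum norm and in $L^1(\nu)$. It is symmetric, annihilates constants, and maps polynomials to continuous functions. For $\langle u\rangle=0$,

$$Q(u)=-\iint\ln|E-E'|\,u(E)u(E')\,d\nu\,d\nu+\langle\gamma u^2\rangle .\tag{10}$$

The first term is the energy of a neutral charge, which is positive unless $u=0$ [11]. So $Q$ is convex and vanishes only on constants, and $\Phi$ is convex. Energies of the form (10) also occur for soliton gases [12]. The argument below adapts the zero-distribution methods of Ref. [13] and the differentiation of Gram determinants used in Refs. [6,14].

We start with a finite chain $\Lambda\subset[-Ck,Ck]$. It consists of a window $W$ of length $\ell k+o(k)$ and $j=1$ or $2$ adjoining margins, each of length $Mk+o(k)$. Put $X=\ell+jM$. We claim that, for bounded $\phi$ with finitely many discontinuities,

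$$\tau_k(\phi):=\frac1{k^2}\ln\det\big[e^{2k\phi(H_\Lambda)}\big]_W\ \longrightarrow\ \max_{\substack{0\le\rho\le X\\ \langle\rho\rangle=\ell}}\Big\{2\langle\phi\rho\rangle-\frac{Q(\rho)}j\Big\}.\tag{11}$$

Until (11) is proved, we write $H$ for $H_\Lambda$ and label the sites $1,\dots,N$.

The Cauchy–Binet formula shows that $\tau_k$ is convex. Its derivative in the direction $g$ is $2k^{-1}\operatorname{Tr}[g(H)\Pi_\phi]$, where $\Pi_\phi$ is the orthogonal projection onto $e^{k\phi(H)}\ell^2(W)$. Therefore

$$\tau_k(\phi)-\tau_k(\phi')\le2k^{-1}\operatorname{Tr}(\phi-\phi')_+(H).\tag{12}$$

Call a real polynomial $u$ admissible if $\langle u\rangle=0$ and $-\ell/j<u<M$ on $K$. The main step is to show that, for such $u$,

$$\tau_k(\mathcal Lu)\to jQ(u).\tag{13}$$

Consider first $j=1$ and $W=[1,n]$. Put $\phi=\mathcal Lu$ and $v=\ell+u$. For a polynomial $g$, set $\|g\|=\|e^{k\phi(H)}g(H)\delta_1\|$; this is the $L^2$ norm of a measure $\mu$ on the eigenvalues. The polynomials $D_m(z)=\det(z-H_{[1,m]})$ satisfy $D_m(H)\delta_1=a_1\cdots a_m\delta_{m+1}$ for $m<N$. By splicing their zeros we shall build a monic $R$ of degree $n$ with

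$$\|R\|\le e^{o(k)},\qquad k^{-1}\sum_{R(E)=0}\delta_E\to v\nu .\tag{14}$$

Fix a small $\eta>0$. Choose a step function $\bar v$, equal to $v_\alpha$ on the intervals $J_\alpha$ of a partition of $[-B,B]$, with $v-3\eta\le\bar v\le v-2\eta$. Let $Z$ be a closed neighbourhood of the endpoints of the $J_\alpha$ with $X\nu(Z)<\eta$, and let $m_\alpha=\lfloor kv_\alpha\rfloor$. The zeros of $R$ form three groups:

- the zeros of $D_{m_\alpha}$ in $J_\alpha$, for every $\alpha$;
- the eigenvalues of $H$ in $Z$;
- enough copies of $0$ to reach degree $n$.

The first group has $k\langle\bar v\rangle+o(k)$ members and the second at most $\eta k$. So the construction is possible, and the last two groups together have $O(\eta k)$ members.

For $E\in J_\alpha\setminus Z$, the zeros of the first group lying in $J_\alpha$ cancel in $R/D_{m_\alpha}$. The remaining zeros of that group, and those of $D_{m_\alpha}$, stay away from $E$. Weak convergence then gives, uniformly,

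$$|R(E)|\le|D_{m_\alpha}(E)|\exp[-k\mathcal L\bar v(E)+O(\eta k)].$$

Now $|\mathcal L\bar v-\phi|=O(\eta)$, and $R$ vanishes at the eigenvalues in $Z$. Hence

$$\|R\|\le e^{O(\eta k)}\sum_\alpha\|D_{m_\alpha}(H)\delta_1\|\le e^{O(\eta k)}.$$

Letting $\eta\to0$ slowly proves (14).

The same construction from the other end, with $X-v$ in place of $v$, gives a monic $\tilde R$ of degree $N-1-n$ with $\|e^{-k\phi(H)}\tilde R(H)\delta_N\|\le e^{o(k)}$. Let $p_n$ be the monic orthogonal polynomial of degree $n$ for $\mu$. The product $p_n\tilde R$ is monic of degree $N-1$, so

$$\big(\tilde R(H)\delta_N,\ p_n(H)\delta_1\big)=a_1\cdots a_{N-1}=e^{o(k)}.$$

The Schwarz inequality gives $\|p_n\|\ge e^{-o(k)}$. Since also $\|p_n\|\le\|R\|$, we have $\|p_n\|=e^{o(k)}$.

If $\deg g\le n$, then $[g(z)-g(E)]/(z-E)$ is orthogonal to $p_n$. Using this for $g$ and for $p_n$ itself, we obtain

$$\left|\frac{g(z)}{p_n(z)}\right|=\left|\int\frac{g\,p_n\,d\mu}{z-E}\Big/\int\frac{p_n^2\,d\mu}{z-E}\right|\le C(z)\frac{\|g\|}{\|p_n\|}.\tag{15}$$

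Here $C(z)$ is locally bounded off $[-B,B]$, because the numbers $1/(z-E)$ lie in a sector of opening less than $\pi$.

Take $g=R$, and let $\sigma$ be a limit point of the zero counting measures of $p_n$ divided by $k$. By (15), the function $\int\ln|z-E|\,d(v\nu-\sigma)$ is nonpositive off $[-B,B]$. It is harmonic there and vanishes at infinity, so it is zero by the maximum principle. Thus $\sigma=v\nu$.

The zeros of $p_n$ are the eigenvalues of $H$ compressed to the range of $\Pi_\phi$, and $(1-\Pi_\phi)H\Pi_\phi$ has rank at most one. Comparing moments therefore gives

$$k^{-1}\operatorname{Tr}[g(H)\Pi_{\mathcal Lu}]\to\langle g\,(\ell+u)\rangle\tag{16}$$

for continuous $g$. Apply this to $tu$, $0\le t\le1$. The derivative of $\tau_k(t\mathcal Lu)$ tends boundedly to $2tQ(u)$, and integration proves (13) for $j=1$.

Now let $j=2$, with margins $\Lambda_1$ and $\Lambda_2$. We must show that the two ends of the window decouple. For small $y>0$, replace $\phi=\mathcal Lu$ by

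$$\tilde\phi(z)=\tfrac12\int\ln[(z-E')^2+y^2]\,[u(z)-u(E')]\,d\nu(E'),$$

which is analytic for $|\operatorname{Im}z|<y$. Uniformly for $E=\operatorname{Re}z\in K$ and $|\operatorname{Im}z|\le y/2$,

$$\operatorname{Re}\tilde\phi(z)=\phi(E)+o(y),\qquad u(E)\gamma(z)-\int\ln|z-E'|\,u(E')\,d\nu=\phi(E)+o(y).\tag{17}$$

Indeed, in both cases the real integrand differs from that in (3) by at most $Cy\min(1,y/|E-E'|)+Cy^2|\ln y|$, and $\nu$ has no atoms.

With $A=e^{2k\tilde\phi(H)}$, Jacobi's identity for complementary minors reads

$$\det[A]_W=\det A\ \det[A^{-1}]_{\Lambda_1\cup\Lambda_2}.\tag{18}$$

The last factor is a Gram determinant for two subspaces. Their elements are $\varphi_1=A^{-1/2}g(H)\delta_1$ and $\varphi_2=A^{-1/2}h(H)\delta_N$, with real polynomials of degrees $\deg g<|\Lambda_1|$ and $\deg h<|\Lambda_2|$. Cramer's rule gives

$$(\varphi_1,\varphi_2)=\frac{a_1\cdots a_{N-1}}{2\pi i}\oint\frac{g(z)h(z)e^{-2k\tilde\phi(z)}}{D_N(z)}\,dz,$$

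where the contour bounds the rectangle $K\times[-y/2,y/2]$.

Regard $\Lambda_1$ as a window with a single margin; then $-u$ is admissible for it. By (15) and the zero distribution found above,

$$|g(z)|\le\|\varphi_1\|\exp\Big\{k\int\ln|z-E'|\,(M-u)\,d\nu+k\,o(y)+o(k)\Big\},$$

and likewise for $h$. Also $|D_N(z)|=e^{kX\gamma(z)+o(k)}$. By (17), the integrand is thus at most

$$\|\varphi_1\|\|\varphi_2\|\exp\{-k[\ell+2u(E)]\gamma(z)+k\,o(y)+o(k)\}.$$

Now $\ell+2u$ is bounded away from zero, and $\gamma(z)\ge cy/2$ on the contour by (9). For small $y$, the two subspaces are therefore orthogonal up to an exponentially small error, and the Gram determinant factorizes up to a factor tending to one.

By (12), (17) and the case $j=1$, each of its two factors contributes $Q(u)+o(y)$ to $\tau_k(\tilde\phi)$ as $k\to\infty$. The factor $\det A$ contributes $o(y)$, since $\langle\mathcal Lu\rangle=0$. Letting $y\to0$ and using (12) proves (13) for $j=2$.

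We next pass to general $\phi$. For either $j$, any limit point of the left side of (16) has the form $\langle g\rho\rangle$, with $0\le\rho\le X$ and $\langle\rho\rangle=\ell$. Convexity and (13) give

$$jQ(u+tw)\ge jQ(u)+2t\langle\rho\,\mathcal Lw\rangle$$

for polynomials $w$ of zero mean and small $t$ of either sign. Hence $\mathcal L(\rho-ju)=0$, so $\rho=\ell+ju$. Convexity and (12) now yield

$$jQ(u)+2\langle\rho(\phi-\mathcal Lu)\rangle\le\liminf\tau_k(\phi)\le\limsup\tau_k(\phi)\le jQ(u)+2X\langle(\phi-\mathcal Lu)_+\rangle .\tag{19}$$

By bounded approximation in $L^1(\nu)$, this extends to every $\rho=\ell+ju$ allowed in (11). The left side is the functional in (11).

Take $\rho$ to be its maximizer, which exists by concavity and weak compactness. Adding a constant to $\phi$ shifts both sides of (11) equally. After a suitable shift, the optimality conditions are $\phi\le\mathcal Lu$ where $\rho<X$, and $\phi\ge\mathcal Lu$ where $\rho>0$, almost everywhere. The two bounds in (19) then coincide, which proves (11).

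We return to the infinite chain and prove (A), taking $k=L$, $\ell=1$ and $j=2$. If $\phi$ is a polynomial, the Taylor series of $[e^{2L\phi(H)}]_W$ and $[e^{2L\phi(H_\Lambda)}]_W$ agree up to order $ML/\deg\phi$. For large $M$, the remainders are exponentially smaller than $e^{-2L\sup|\phi|}$, which bounds both matrices from below. So (11) holds for $H$ itself, with limit

$$T(\phi)=\sup\{2\langle\phi\rho\rangle-Q(\rho)/2:\ \rho\ge0\text{ bounded},\ \langle\rho\rangle=1\}.$$

Given $s,\eta>0$, choose polynomials with $\phi_+\ge s1_S$ and $\phi_-\le s1_{(-\infty,E_F-\eta/2]}$ on $K$. We may take them bounded on $K$ independently of $\eta$, and within $\eta$ of $s1_S$ for $|E-E_F|>\eta$. Then, with positive constants independent of $L$,

$$c\,e^{2L\phi_-}\le1+e^{2sL}f\le C\,e^{2L\phi_+}.$$

Only densities with $Q(\rho)=O(1)$ compete in $T(\phi_\pm)$. By (10), the positive measure $\rho\nu$ then has bounded logarithmic energy, so its mass on $|E-E_F|\le\eta$ is $O(|\ln\eta|^{-1/2})$. Thus $T(\phi_\pm)\to T(s1_S)$ as $\eta\to0$, and

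$$L^{-2}\ln\det(1+e^{2sL}C_L)\to T(s1_S).$$

Since $\ln(1+e^{2t})=2t_++O(1)$, this says that, for every $s>0$,

$$\frac1L\sum_i\Big(s+\frac{\ln\lambda_i}L\Big)_+\to\max_{0\le x\le1}[sx-\Phi(x)].$$

Both sides are convex in $s$, so their derivatives converge wherever the limit is differentiable. The derivative on the left is $D_e/L$ at $\varepsilon=e^{-sL}$, and that on the right is the generalized inverse of $\Phi'$. This proves (6).

Finally, substituting $\rho=1+hw$ in (4) gives

$$4\Phi(d+h)/h^2=\inf\{Q(w):\ \langle w\rangle=0,\ \langle1_Sw\rangle=1,\ w\ge-1/h\}.$$

This tends to $1/\kappa$ as $h\downarrow0$. By convexity, $\beta_1=1/(2\kappa)$, which completes (A).

For (B) and (C), we need to know that distant cuts hardly affect the projections $P_I=1_S(H_I)$ and $P=1_S(H)$. Assume $\gamma_F>0$. By Oseledets' theorem [10], there are almost surely solutions $\psi_\pm$ of $H\psi=E_F\psi$, with unit Wronskian, such that

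$$\max(|\psi_\pm(n)|,|\psi_\pm(n+1)|)=e^{\mp\gamma_Fn+o(|n|)},\qquad|n|\to\infty .$$

Call a site a left wall if $|\psi_+|$ there is at least its value at one of the two neighbouring sites. Define right walls in the same way with $\psi_-$. Any two consecutive sites contain a wall of each kind, and at a wall the corresponding solution itself has the size displayed above.

Consider intervals $I=(p,q)$ of length at least $ck$, where $p$ is a left wall or $-\infty$, $q$ is a right wall or $+\infty$, and finite ends are $O(k)$. Put $G_I(t)=(H_I-E_F-it)^{-1}$. We claim that, uniformly in real $t\neq0$,

$$\|G_I(t)\delta_n\|\le e^{o(k+|n|)},\qquad|G_I(t;n,n')|\le e^{-\gamma_F|n-n'|+o(k+|n|+|n'|)}.\tag{20}$$

The solutions $\psi_--\psi_+\psi_-(p)/\psi_+(p)$ and $\psi_+-\psi_-\psi_+(q)/\psi_-(q)$ vanish at $p$ and $q$, respectively; the second term is dropped for an infinite end. In $I$ they are bounded by $e^{\pm\gamma_Fn+o(k+|n|)}$, and their Wronskian tends to one. The Green function built from them solves $(H_I-E_F)g=\delta_n$ with $\|g\|\le e^{o(k+|n|)}$. Hence $E_F$ is not an eigenvalue of $H_I$, and the spectral theorem gives the first bound.

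The second bound follows from the first unless $n'-n$ exceeds a small fixed multiple of $k+|n|+|n'|$. In that case, choose a left wall $p'\in\{n,n+1\}$ and a right wall $q'\in\{n'-1,n'\}$. Writing $G=G_I(t)$ as a product of two solutions gives

$$|G(n,n')|\,\Delta(t)=|G(n,p')G(q',n')-G(n,q')G(p',n')|,$$

where $\Delta(t)=|\det(E_F+it-H_{(p',q')})|/(a_{p'}\cdots a_{q'-1})$. The determinant has real zeros, so

$$\Delta(t)\ge\Delta(0)=|\psi_+(p')\psi_-(q')-\psi_-(p')\psi_+(q')|=e^{\gamma_F(n'-n)+o(|n|+|n'|)}.$$

The first bound in (20) controls the four entries on the right of the identity, and the second bound follows.

Let $I'\subset I$ be two such intervals. For $n\in I'$, we have

$$(P_I-P_{I'})\delta_n=-\frac1{2\pi}\int[G_I(t)-G_{I'}(t)]\delta_n\,dt.$$

By the resolvent identity, the integrand is a sum over the ends $w$ of $I'$ that lie in $I$. Each term is a bounded multiple of $G_I(t)\delta_w\,G_{I'}(t;w',n)$, where $w'\in I'$ is the neighbour of $w$. By (20) and $\|G\|\le1/|t|$, its norm is at most $C\min\{\theta/(1+|t|),t^{-2}\}$, with $\theta=e^{-\gamma_F|n-w|+o(k+|n|)}$.

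Now integrate over $t$, and sum over $n$ in a set $Y\subset I'$ at distance $r=O(k)$ from these ends. With $\chi_Y$ the projection on $Y$, we obtain

$$\|(P_I-P_{I'})\chi_Y\|\le e^{-\gamma_Fr+o(k)},\tag{21}$$

also in the Hilbert–Schmidt norm. The same estimate on single columns shows that $h_n=\|\chi_{>n}P\chi_{\le n}\|_{\rm HS}^2$ is finite.

We also use two elementary properties of singular values. First, for orthogonal projections, $P\chi$ and $(1-P)(1-\chi)$ have the same singular values in $(0,1)$, with multiplicity [15]. Second, if two operators differ by at most $\theta<\alpha$ in norm, the number of singular values of one in $(\alpha,\beta)$ is at most that of the other in $(\alpha-\theta,\beta+\theta)$.

Let $\mathcal N(t)$ count the singular values of $P\chi_{\le0}$ in $(e^{-t},1/2)$. Fix $M>1/\gamma_F$ and choose walls $p=-Mk+O(1)$ and $q=Mk+O(1)$. Put $\Lambda=(p,q)$ and $W=(p,0]$. In the sequence

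$$P\chi_{\le0},\quad P_{(-\infty,q)}\chi_{\le0},\quad(1-P_{(-\infty,q)})\chi_{(0,q)},\quad(1-P_\Lambda)\chi_{(0,q)},\quad P_\Lambda\chi_W,$$

the first and third steps are perturbations much smaller than $e^{-k}$, by (21). The other two steps preserve the singular values in $(0,1)$.

Let $\mu_i$ be the singular values of the last operator. Equation (11), with $j=1$, $\ell=M$ and $\phi=1_S$, gives

$$k^{-2}\sum_i(k+\ln\mu_i)_+\to Md+\tfrac12V(M),$$

where $V(M)$ is the supremum (5) restricted to $|u|\le M$. Approximating $1_S$ by polynomials in $L^1(\nu)$ shows that $\sum\mu_i^2$ and $\sum\mu_i^4$ both equal $Mdk+o(k)$. Hence $Mdk+o(k)$ of the $\mu_i$ exceed any fixed level in $(0,1)$. Subtracting their contribution, we find

$$k^{-2}\int_0^k\mathcal N(t)\,dt\to\tfrac12V(M).\tag{22}$$

The left side of (22) does not involve $M$. So $V(M)$ is constant for $M>1/\gamma_F$, and equals its limit $\kappa$, which is therefore finite.

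By strict concavity, all these values of $M$ share a single maximizer $u_*$. It satisfies $|u_*|\le1/\gamma_F$ and maximizes (5), so $\langle1_Su_*\rangle=Q(u_*)=\kappa$. The density $\rho=1+(x-d)u_*/\kappa$ then minimizes $Q$ under the two linear constraints in (4), and it is nonnegative for $0\le x-d\le\kappa\gamma_F$. Thus $\Phi(x)=(x-d)^2/(4\kappa)$ in this range, which proves (B).

Since $\mathcal N$ is monotone, (22) also gives $\mathcal N(t)\sim\kappa t$. By reflection the same holds for $P\chi_{>0}$, and hence for $(1-P)\chi_{\le0}$. These two counts give $\xi_m/m\to2/\kappa$ at both ends of the spectrum.

To obtain (8), let $W=[1,L]$ and choose disjoint half-lines $I_\pm$ ending at walls within $O(1)$ of $L/2$. The widths $\lambda_i\in(0,1)$ are the singular values in $(0,1)$ of $(1-P)(\chi_{\le0}+\chi_{>L})$. By (21), this operator is within $e^{-\gamma_FL/2+o(L)}\ll\varepsilon$ of

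$$(1-P_{I_-})\chi_{\le0}\ \oplus\ (1-P_{I_+})\chi_{>L}.$$

The two summands are equally close to $(1-P)\chi_{\le0}$ and $(1-P)\chi_{>L}$. By stationarity, each contributes $[\kappa+o(1)]\ln(1/\varepsilon)$ singular values in $(\varepsilon,1/2)$, in probability. Displacing the level $1/2$ slightly changes the count by $O(h_0+h_L)$. Finally,

$$\big|\#\{\lambda_i\ge\tfrac12\}-\operatorname{Tr}C_L\big|\le4\sum_i\lambda_i^2(1-\lambda_i^2)\le4(h_0+h_L).$$

The right side is bounded in probability, so (C) is proved.

We can now compare different bases. For Fourier modes, $E=-2\cos\theta$, $d\nu=d\theta/\pi$ and $\mathcal L\cos m\theta=m^{-1}\cos m\theta$. Therefore

$$\kappa=\frac2{\pi^2}\sum_{m\ge1}\frac{\sin^2\pi md}m=\infty,$$

and $\beta_1=0$. This agrees with the known logarithmic factor in the prolate problem [4,5], and it shows that the value $0.6$ of Ref. [1] is not the limiting slope. As a further check, take a dimerized chain with bands $\pm[\delta,1]$ and $d=1/2$. Here $\gamma$ vanishes on the spectrum and $\kappa$ is an ordinary condenser capacity. Then $2/\kappa=4\pi\mathbf K(\delta)/\mathbf K(\sqrt{1-\delta^2})$, with $\mathbf K$ the complete elliptic integral, which is the known level spacing [9].

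In general, let $\gamma_{\min}$ be the infimum of $\gamma$ on the spectrum and $\Gamma$ the diameter of the spectrum. Then

$$\frac{\gamma_{\min}}{2d(1-d)}\le\beta_1\le\frac{\ln\Gamma}{2d(1-d)}.\tag{23}$$

The lower bound follows from (10) and the Schwarz inequality. The upper bound uses the test function $u=1_S-d$, for which $Q(u)=\int_S\int_{S^c}\ln|E-E'|\,d\nu\,d\nu$.

Consider the Anderson model, $a_n=1$ and $b_n=gV_n$, where the $V_n$ are bounded i.i.d. variables with a bounded density. Furstenberg's theorem [10] gives $\gamma_F>0$, and so $\beta_1>0$, for every $g>0$. Wegner's bound $d\nu/dE\le C/g$ [10], together with (9) and (23), gives

$$\beta_1=\frac{\ln g+O(1)}{2d(1-d)},\qquad g\to\infty .$$

As $g\to0$, the functional in (5), evaluated on any centred polynomial, tends to its Fourier value. Hence $\beta_1\to0$. The scaling function thus differs from the Fourier one at every disorder strength, and its slope can be arbitrarily small or arbitrarily large.

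The same conclusion applies to Bernoulli maps with quenched disorder, which motivated the conjecture. Let the slopes $\sigma_n$ be nonconstant i.i.d. variables in a compact subset of $(0,\infty)$. Let $\mathsf M$ be the diffusive coupling matrix, of strength in $(0,1/4]$. The modes of the Jacobian $\sigma\mathsf M$ are $\sigma^{1/2}\psi$, where $\psi$ is a mode of $H=\sigma^{1/2}\mathsf M\sigma^{1/2}\ge0$. The factor $\sigma^{1/2}$ changes each $\lambda_i$ by a bounded factor only. Keeping the most expanding modes amounts to replacing $H$ by $-H$ and alternating the signs of the sites. The mode equation $\mathsf M\varphi=E\sigma^{-1}\varphi$ is an Anderson equation, so $\gamma(E)>0$ for $E\neq0$. Hence (A) and (B) hold for every $d\in(0,1)$, with $\beta_1>0$ and $\beta_2=0$.

In conclusion, the scaling law of Ref. [1] holds for every ergodic nearest-neighbour chain, with a function $F$ that is independent of the mode amplitudes but depends on the basis. When $\gamma_F>0$, the effective dimension follows a purely logarithmic law of the Korzinov–Rabinovich form, with coefficient $2\kappa$, over the whole range $1\ll\ln(1/\varepsilon)\le sL$ for any $s<\gamma_F/2$. These statements concern the linear measures of Ref. [1]. They do not determine the constant term in $D_e$, nor the effect of nonlinearities on a true invariant measure.

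---

[1] A. Politi and A. Witt, Phys. Rev. Lett. **82**, 3034 (1999); arXiv:chao-dyn/9812025.

[2] L. N. Korzinov and M. I. Rabinovich, as quoted in Eq. (1) of Ref. [1].

[3] P. Cipriani and A. Politi, arXiv:nlin/0301003.

[4] D. Slepian, Bell Syst. Tech. J. **57**, 1371 (1978); S. Karnik, J. Romberg and M. A. Davenport, Appl. Comput. Harmon. Anal. **55**, 97 (2021).

[5] A. Kulikov, arXiv:2603.07407; A. Kulikov and M. Dam Larsen, arXiv:2603.23832; A. Azimifard, arXiv:2608.15808.

[6] S. Finski, arXiv:2502.01554.

[7] L. Kryvonos and E. B. Saff, arXiv:2402.11096.

[8] A. Elgart, L. Pastur and M. Shcherbina, arXiv:1601.00294; L. Pastur and M. Shamis, arXiv:2510.11111 and arXiv:2610.41845.

[9] V. Eisler, G. Di Giulio, E. Tonni and I. Peschel, arXiv:2007.01804; V. Eisler, arXiv:2410.16433.

[10] R. Carmona and J. Lacroix, *Spectral Theory of Random Schrödinger Operators* (Birkhäuser, 1990); G. Teschl, *Jacobi Operators and Completely Integrable Nonlinear Lattices* (AMS, 2000); M. Aizenman and S. Warzel, *Random Operators* (AMS, 2015).

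[11] E. B. Saff and V. Totik, *Logarithmic Potentials with External Fields* (Springer, 1997), Lemma I.1.8.

[12] G. A. El, Phys. Lett. A **311**, 374 (2003); A. Kuijlaars and A. Tovbis, Nonlinearity **34**, 7227 (2021). Doubly constrained problems like (11) appear in P. Deift and K. T.-R. McLaughlin, *A Continuum Limit of the Toda Lattice* (AMS, 1998).

[13] H. Stahl and V. Totik, *General Orthogonal Polynomials* (Cambridge, 1992); B. Simon, Duke Math. J. **146**, 305 (2009).

[14] R. Berman and S. Boucksom, Invent. Math. **181**, 337 (2010).

[15] P. R. Halmos, Trans. Amer. Math. Soc. **144**, 381 (1969).
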